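# The boundary force on a nonlocal soliton to all orders in the beam width

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of a spatial soliton of large power $P$ is analyzed in a nonlocal medium with any smooth cross section, degree of nonlocality and boundary index. We construct the boundary force to all orders in the beam width and prove that the full wave equation obeys it. For a suitably shaped input beam this holds over distances given by any power of $P$. The point-source force is the leading term. It is followed by a form factor of relative size $P^{-1}$ and a tidal term of relative size $P^{-2}$, both explicit. For a circular cylinder we prove that the full equations undergo a supercritical pitchfork bifurcation for every screening parameter $\rho>0$, with threshold $N_b^{crit}=P/[2\pi\rho I_1(\rho)]$ to leading order.

## 1. Introduction

In a nonlocal medium, a self-trapped beam is deflected by walls that its light never reaches. This was observed in highly nonlocal media [2] and has been modeled with Green's functions [3], modulation theory [4] and images [5], and more recently in square samples [6]. Garza, Lopez-Aguayo and Gutiérrez-Vega [1] treated a circular cylinder with arbitrary nonlocality and boundary index. They replaced the intensity by a delta function, obtained the force as a Bessel series, checked it numerically and reported a pitchfork bifurcation of the resulting particle model. They gave no error bound and no closed form for the threshold.

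The rigorous results closest to this problem concern a prescribed potential in unbounded space. Newton's law was justified in [7]. A profile-averaged force was justified up to logarithmic times in [8] and, for the three-dimensional Hartree equation, in [9]. Bambusi and Maspero [10] showed that the mechanical energy is almost conserved for polynomially long times, using dispersion and spectral assumptions. In a finite sample the potential is produced by the beam itself, and radiation cannot disperse.

In this report we derive the force to all orders, bound its error over long distances, and establish the bifurcation for the wave equation itself. We use symplectic modulation as in [7], order-by-order profiles in the spirit of [11], and the idea of all-order adiabatic invariants [12]. In place of dispersion we use the pair-excitation Riccati equation from the theory of Bose gases [13,14]. Tidal deformation of three-dimensional Schrödinger–Poisson solitons has been studied perturbatively in [15].

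## 2. Physical model

We use the normalized equations of [1] in a smooth bounded domain $\Omega\subset\mathbb R^2$,

$$
i\partial_z\Psi+\tfrac12\nabla^2\Psi+N\Psi=0,\qquad \rho^2N-\nabla^2N=|\Psi|^2, \tag{1}
$$

with $\rho\ge0$ fixed and $N=N_b$ on $\partial\Omega$. We confine the light by imposing $\Psi=0$ on $\partial\Omega$. With $P=\int|\Psi|^2$, set

$$
\varepsilon=P^{-1/2},\quad \ell=\log(1/\varepsilon),\quad t=z/\varepsilon,\quad u=\varepsilon\Psi,\quad N_b=Pb,
$$

where $b$ stays in a bounded subset of $C^\infty(\partial\Omega)$. The soliton width is of order $\varepsilon$. A diffraction length corresponds to $t\sim\varepsilon$, and an oscillation across the sample to $t\sim1$. We write $\langle f,f'\rangle=\operatorname{Re}\int\bar ff'$, and $\|\cdot\|$ is the $L^2$ norm.

Let $G$ be the Dirichlet Green's function of $\rho^2-\nabla^2$, and let $h$ solve $\nabla^2h=\rho^2h$ with boundary values $b$. Then

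$$
i\varepsilon\partial_tu=\mathcal F(u):=-\tfrac{\varepsilon^2}{2}\nabla^2u-(G|u|^2+h)u,\qquad \|u\|=1. \tag{2}
$$

The conserved energy is $E(u)=\int\big(\frac{\varepsilon^2}2|\nabla u|^2-\frac12|u|^2G|u|^2-h|u|^2\big)$. The maximum principle gives $0\le G\le C-\frac1{2\pi}\log|x-x'|$. Splitting the integral at $|x-x'|=\delta<\frac12$, we get

$$
\|Gf\|_\infty\le C|\log\delta|\,\|f\|_{L^1}+C\delta^{1/2}\|f\|. \tag{3}
$$

The nonlinearity is locally Lipschitz on $H^2\cap H_0^1$, and $\|G|u|^2\|_{H^2}\le C\|u\|_{L^4}^2\le C\|\nabla u\|$. Solutions in that space are therefore global. By energy conservation, $\|\nabla u(0)\|\le\varepsilon^{-2}$ implies $\|\nabla u(t)\|\le C\varepsilon^{-2}$ for all $t$.

Write $G(x,x')=\Gamma(x-x')-H(x,x')$. Here $\Gamma=K_0(\rho|x|)/2\pi$ if $\rho>0$, and $\Gamma=g:=-\frac1{2\pi}\log|x|$ if $\rho=0$. The function $H$ is smooth and symmetric, and solves $\nabla^2H=\rho^2H$ in each variable. The Robin function $R(q)=H(q,q)$ tends to $+\infty$ at the wall. On the scale of the beam,

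$$
\Gamma(\varepsilon y)=c_\varepsilon+g(y)+\sum_{j\ge1}\varepsilon^{2j}g_j(y),\qquad
g_1=\frac{\rho^2|y|^2}{8\pi}\Big(1-\gamma_E-\log\frac{\rho\varepsilon|y|}2\Big).
$$

Here $c_\varepsilon=\ell/2\pi+O(1)$, $\gamma_E$ is Euler's constant, and each $g_j$ is $|y|^{2j}$ times an affine function of $\ell$ and $\log|y|$. The $g_j$ vanish if $\rho=0$.

## 3. Results

### 3.1 Analytical results

We begin with the soliton of the unbounded, unscreened medium. The functional $\frac12\int\big(|\nabla f|^2-|f|^2\,g*|f|^2\big)$ has a positive radial minimizer $Q$ of unit norm, unique up to phase and translation [16]. It is smooth and decays faster than any exponential [17]. It solves $L_-Q=0$, where

$$
L_-=-\tfrac12\nabla^2+W,\qquad W=\lambda_0-g*Q^2,\qquad L_+f=L_-f-2Q\,g*(Qf).
$$

Since $W$ grows logarithmically, both operators have compact resolvent. Also $L_-\ge0$, with kernel spanned by $Q$. The minimizer of squared norm $m$ is $Q_m=mQ(\sqrt m\,y)$, with propagation constant $\lambda(m)=m\lambda_0+\frac m{4\pi}\log m$. When $\lambda(m)>0$, the kernel of the corresponding $L_+$ is spanned by $\partial_1Q_m$ and $\partial_2Q_m$ [17].

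It follows that

$$
L_+\ \text{is positive definite on }\{Q,\,y_1Q,\,y_2Q\}^\perp. \tag{4}
$$

Indeed, the claim is scale invariant, so we may take $m$ so large that $\lambda,\lambda'>0$. Minimality gives $L_+\ge0$ on $Q_m^\perp$, and a null direction $f$ satisfies $L_+f=cQ_m$. Since $L_+\partial_mQ_m=-\lambda'Q_m$, the function $f+(c/\lambda')\partial_mQ_m$ lies in the kernel. Pairing with $Q_m$ gives $c=0$, and pairing with $y_jQ_m$ then gives $f=0$.

By (4), the system $L_+\alpha+\lambda Q+a\cdot yQ=f$ has a unique solution $(\alpha,\lambda,a)$ once $\langle Q,\alpha\rangle$ and $\langle yQ,\alpha\rangle$ are prescribed. We write $\alpha=Sf$ when they are zero. Elliptic regularity and the growth of $W$ show that $\alpha$ is a Schwartz function if $f$ is. The same holds for $L_-^{-1}$ on $Q^\perp$.

We describe a moving beam by $\sigma=(q,p,m,\gamma)$, its position, tilt, relative power and phase, through

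$$
(\mathcal T_\sigma\phi)(x)=\varepsilon^{-1}e^{i\gamma+ip\cdot y}\phi(y),\qquad y=(x-q)/\varepsilon .
$$

Let the parameters follow the vector field $X=D+\varepsilon^{-1}\omega\,\partial_\gamma$, where $D=p\cdot\nabla_q+a\cdot\nabla_p$ and $a(q,p,m)$ is the unknown acceleration. Direct differentiation gives

$$
\big(i\varepsilon X+\tfrac{\varepsilon^2}2\nabla^2\big)\mathcal T_\sigma\phi
=\mathcal T_\sigma\big(i\varepsilon D+\tfrac12\nabla^2-\varepsilon a\cdot y+\tfrac12|p|^2-\omega\big)\phi. \tag{5}
$$

Put $\omega=\frac12|p|^2+\lambda+m(c_\varepsilon-R(q))+h(q)$ and $\widetilde G=G-c_\varepsilon+R(q)$. Equation (2) becomes

$$
i\varepsilon D\phi=\big(-\tfrac12\nabla^2+\lambda+\varepsilon a\cdot y-\Phi\big)\phi, \tag{6}
$$

$$
\Phi(y)=\int\widetilde G(q+\varepsilon y,q+\varepsilon y')|\phi(y')|^2dy'+h(q+\varepsilon y)-h(q).
$$

We normalize by $\int|\phi|^2=m$, $\int y|\phi|^2=0$ and $\operatorname{Im}\int Q_m\phi=0$.

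**Lemma 1.** *Equation (6) has a unique normalized formal solution*

$$
\phi=Q_m+\sum_{k\ge1}\varepsilon^k\phi_k,\qquad \lambda=\lambda(m)+\sum_{k\ge1}\varepsilon^k\lambda_k,\qquad a=\sum_{k\ge0}\varepsilon^ka_k .
$$

*The coefficients are smooth in $(q,p,m)$ and polynomial in $\ell$. Each $\phi_k$ is a Schwartz function of $y$ and has degree at most $k/2$ in $\ell$. Moreover, $a$ is even in $p$, and $a_k=0$ for odd $k$.*

*Proof.* Expand $H$ and $h$ in Taylor series and write $\phi_k=\alpha+i\beta$. At order $k$,

$$
L_+\alpha+\lambda_kQ_m+a_{k-1}\cdot yQ_m=f_k,\qquad L_-\beta=f_k',
$$

where the operators are those of $Q_m$. The Schwartz functions $f_k,f'_k$ and the moments $\langle Q_m,\alpha\rangle$, $\langle yQ_m,\alpha\rangle$ are fixed by lower orders. The first equation is solvable by (4).

For the second, pair (6) with $i\phi$, using the series truncated after order $k-1$. The right side gives zero. The left side gives $\frac\varepsilon2D\|\phi\|^2$, which has no term of order $\varepsilon^k$. Hence $\langle Q_m,f'_k\rangle=0$, and $\beta$ exists.

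Smoothness in $m$ follows by scaling. Each factor $\ell$ enters together with at least $\varepsilon^2$. With $\ell$ held fixed, the problem is invariant under $(p,\phi)\to(-p,\bar\phi)$ and under $(\varepsilon,y,\phi)\to(-\varepsilon,-y,\bar\phi)$. Uniqueness gives the last two assertions. ∎

We now compute the first terms for $m=1$. Define the point-source potential and the tidal tensor by

$$
V_0=\tfrac12R-h,\qquad T_{jk}(q)=\partial_{x_j}\partial_{x_k}\big[H(x,q)-h(x)\big]_{x=q}.
$$

The first two orders of (6) give

$$
a_0=-\nabla V_0,\qquad\phi_1=0,\qquad\phi_2=S\big[(g_1*Q^2-\tfrac12\,y\cdot Ty)Q\big].
$$

Pairing (6) with $iy\phi$ shows that $\operatorname{Im}\int\bar\phi\nabla\phi=0$. Pairing it with $\nabla\phi$ then gives $\varepsilon a=\int|\phi|^2\nabla\Phi$. The contribution of $\Gamma$ cancels by antisymmetry, so

$$
a=\int\nabla h(q+\varepsilon y)|\phi(y)|^2dy-\iint\nabla_xH(q+\varepsilon y,q+\varepsilon y')|\phi(y)|^2|\phi(y')|^2dy\,dy'. \tag{7}
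$$

Write $|\phi|^2=J+\delta J$, where $J$ is the radial series obtained for $H=h=0$. If $\nabla^2f=\rho^2f$, the mean of $f$ on the circle of radius $s$ about $q$ is $I_0(\rho s)f(q)$. Each integration against $J$ in (7) therefore multiplies the point value by $\int JI_0(\rho\varepsilon|y|)\,dy$. The higher coefficients of $J$ have zero integral, so this factor is $\mu+O(\varepsilon^6\ell^2)$, where

$$
\mu=\int\big(Q^2+2\varepsilon^2Q\,S[(g_1*Q^2)Q]\big)I_0(\rho\varepsilon|y|)\,dy
=1+\frac{\rho^2\nu}{4P}+O(\varepsilon^4\ell),\qquad \nu=\int|y|^2Q^2 .
$$

The deformation $\delta J$ has zero integral and zero first moments, and its leading term is $-\varepsilon^2Q\,S[(y\cdot Ty)Q]$. It enters (7) through both $y$ and $y'$. By the symmetry of $H$, the two contributions combine into a total derivative of $T(q)$:

$$
-\frac{\varepsilon^2}2\int\delta J\,\nabla_q(y\cdot Ty)\,dy=\frac{\varepsilon^4}4\nabla_q\big\langle(y\cdot Ty)Q,\,S[(y\cdot Ty)Q]\big\rangle+\dots
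$$

There is no term of order $\varepsilon^5$, by Lemma 1, and $a_6$ involves only $\phi_0,\dots,\phi_4$. Finally, split $T$ into its trace $\rho^2(R-h)$ and its traceless part $T^\circ$, and use that $S$ commutes with rotations. We obtain

$$
\boxed{\;a=-\nabla V+O(\varepsilon^6\ell^2),\qquad
V=\frac{\mu^2}2R-\mu h-\frac{\kappa_0\rho^4(R-h)^2+\kappa_2\operatorname{tr}(T^{\circ2})}{P^2}\;} \tag{8}
$$

with the universal positive constants

$$
\kappa_0=\tfrac1{16}\langle|y|^2Q,S[|y|^2Q]\rangle,\qquad\kappa_2=\tfrac12\langle y_1y_2Q,S[y_1y_2Q]\rangle .
$$

In the original units, the acceleration is $Pa$. Equation (8), continued to any order by Lemma 1, is our force law. The factor $\mu$ accounts for the size of the beam. The last term accounts for its deformation by the walls.

### 3.2 Rigorous validation

So far the series is formal. To justify it, fix $n\ge8$ and an energy level $E_0$. Truncate $\phi$, $\lambda$ and $\varepsilon a$ after order $\varepsilon^n$, keeping the same names. Choose $\chi\in C_c^\infty(\Omega)$ equal to 1 near the compact set $\{V_0\le E_0+1\}$. We call $U(\sigma)=\chi\mathcal T_\sigma\phi$ the *dressed soliton*. The centroid of the true beam is $\mathbf r_c=\int x|u|^2$.

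**Theorem 1.** *There are $c,C>0$ such that the following holds for all large $P$ and all $\eta$ with $\varepsilon^{n/2}\le\eta\le\varepsilon$. Let $\sigma_0=(q_0,p_0,1,\gamma_0)$ satisfy $\frac12|p_0|^2+V_0(q_0)\le E_0$. Let $u(0)\in H^2\cap H^1_0$ satisfy*

$$
\|u(0)\|=1,\qquad\|\nabla u(0)\|\le\varepsilon^{-2},\qquad\|u(0)-U(\sigma_0)\|\le\eta .
$$

*Then for $0\le t\le c\varepsilon/(\ell\eta)$ there is a $C^1$ path $\sigma(t)$, with $|q(0)-q_0|+|p(0)-p_0|\le C\eta$, such that*

$$
\|u-U(\sigma)\|\le C\eta,\qquad|\mathbf r_c-q|\le C\eta(\eta+\varepsilon^3),
$$

$$
|\dot q-p|+\varepsilon|\dot p-a(q,p,1)|\le C\ell\eta^2 .
$$

Thus a launch error $\eta$ keeps its size for about $1/(\ell\eta)$ diffraction lengths. Since $n$ is arbitrary, an accelerating dressed soliton sheds less than any inverse power of $P$ over any polynomial distance.

*Proof.* **Step 1: the residual.** Let $e_j$ denote the six components of $(\varepsilon\nabla_q+p\,\partial_\gamma,\ \nabla_p,\ \partial_m,\ \partial_\gamma)$, and put $\tau_j=e_jU$. Up to $O(\varepsilon)$ in $L^2$, the $\tau_j$ are the images under $\mathcal T_\sigma$ of

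$$
-\nabla Q_m,\qquad iyQ_m,\qquad\partial_mQ_m,\qquad iQ_m .
$$

Since $\langle y_jQ_m,\partial_kQ_m\rangle=-\frac m2\delta_{jk}$ and $\langle Q_m,\partial_mQ_m\rangle=\frac12$, the matrix $\langle i\tau_j,\tau_k\rangle$ has a bounded inverse. All repeated $e_j$-derivatives of $U$ are bounded in $L^2$.

On the support of $\chi$, the remainders of the expansions of $\widetilde G$ and $h$, and their first derivatives, are $O(\ell\varepsilon^{n+1}(1+|y|+|y'|)^{n+2})$. The cutoff acts only where $|y|\ge c/\varepsilon$, so its errors are smaller than any power of $\varepsilon$. Hence $\mathcal R=i\varepsilon XU-\mathcal F(U)$ satisfies

$$
\|\mathcal R\|+\|e_j\mathcal R\|\le C\varepsilon^n\le C\eta^2. \tag{9}
$$

**Step 2: modulation.** As long as $u$ stays near the family $U$, the implicit function theorem gives a $C^1$ decomposition

$$
u=U(\sigma)+w,\qquad\langle i\tau_j,w\rangle=0\quad(j=1,\dots,6).
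$$

The initial shift of $(q,p)$ is at most $C\max_j|\langle i\tau_j,u(0)-U(\sigma_0)\rangle|$.

Assume that $\|w\|\le K\eta$ and $\frac12|p|^2+V_0(q)\le E_0+1$ on some interval. Constants $C_K$ may depend on $K$. One of the orthogonality conditions is $\langle U,w\rangle=0$, so conservation of power gives $|m-1|\le C_K\eta^2$.

Let $f=\mathcal F(U+w)-\mathcal F(U)-\mathcal F'(U)w$, that is,

$$
f=-(G|w|^2)(U+w)-2w\,G\operatorname{Re}(\bar Uw).
$$

Both $|w|^2$ and $\bar Uw$ have $L^2$ norm at most $C\varepsilon^{-2}$. Inequality (3) with $\delta=\varepsilon^{2n+4}$ therefore gives $\|f\|\le C_K\ell\eta^2$. Writing $\varepsilon(\dot\sigma-X)=\sum s_ke_k$, we have

$$
i\varepsilon\dot w=\mathcal F'(U)w+f-\mathcal R-i\sum_ks_k\tau_k. \tag{10}
$$

Now differentiate $\langle iw,\tau_j\rangle=0$. The operator $\mathcal F'(U)$ is symmetric, and $\mathcal F'(U)\tau_j=i\varepsilon e_jXU-e_j\mathcal R$. The main terms linear in $w$ combine into $\langle w,i\varepsilon[e_j,X]U\rangle$. This vanishes, because $[e_j,X]U$ is a real combination of the $\tau_k$. What remains is

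$$
\sum_ks_k\big(\langle i\tau_k,\tau_j\rangle-\langle iw,e_k\tau_j\rangle\big)=\langle f-\mathcal R,\tau_j\rangle-\langle w,e_j\mathcal R\rangle .
$$

Therefore

$$
|s|\le C_K\ell\eta^2, \tag{11}
$$

which is the asserted bound on $\dot q$ and $\dot p$. It remains to control $w$.

**Step 3: a positive linearization.** By orthogonality, $\mathcal F'(U)w$ is unchanged if we replace $G$ by $\widetilde G$ in its term $-2U\,G\operatorname{Re}(\bar Uw)$ and add $\Lambda\sum_j\langle i\tau_j,w\rangle\,i\tau_j$, for any constant $\Lambda$. Write the resulting operator as $\mathsf Aw+\mathsf C\bar w$. Here $\mathsf A$ is self-adjoint, and $\mathsf C$ is a symmetric Hilbert–Schmidt kernel. By (9)–(11),

$$
i\varepsilon\dot w=\mathsf Aw+\mathsf C\bar w+O(C_K\ell\eta^2)\quad\text{in }L^2. \tag{12}
$$

Pass to the moving frame by (5), at $m=1$. The operators become series $\hat{\mathsf A}=\sum\varepsilon^k\mathsf A_k$ and $\hat{\mathsf C}=\sum\varepsilon^k\mathsf C_k$, where $\hat{\mathsf A}$ is the operator on the right of (6) plus an integral operator.

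Let $\mathcal K$ be the space of kernels that stay in $L^2(\mathbb R^4)$ after multiplication by any polynomial. All $\mathsf C_k$ belong to $\mathcal K$. For $k\ge1$, $\mathsf A_k$ is multiplication by a function of polynomial growth plus an element of $\mathcal K$. The leading terms are real. With $\Pi_v=v\langle v,\cdot\rangle$, they satisfy

$$
\mathsf A_0+\mathsf C_0=L_++\Lambda\Big(\Pi_Q+\sum_j\Pi_{y_jQ}\Big),\qquad
\mathsf A_0-\mathsf C_0=L_-+\Lambda\Big(\Pi_{\partial_mQ}+\sum_j\Pi_{\partial_jQ}\Big).
$$

Fix $\Lambda$ so large that both are positive definite, which is possible by (4). Since $\mathsf C_0$ is bounded, there is $\theta<1$ with $\pm\mathsf C_0\le\theta\mathsf A_0$.

**Step 4: the pair kernel.** We seek a symmetric formal series $Z=\sum\varepsilon^kZ_k(y,y';q,p)$, with $Z_k\in\mathcal K$, that solves

$$
i\varepsilon DZ=\hat{\mathsf A}Z+Z\overline{\hat{\mathsf A}}+\hat{\mathsf C}+Z\overline{\hat{\mathsf C}}Z. \tag{13}
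$$

A bar on an operator conjugates its kernel. For the leading term, consider

$$
\mathsf A_0Z+Z\mathsf A_0+\vartheta(\mathsf C_0+Z\mathsf C_0Z)=0,\qquad\|Z\|_{op}<1,\qquad0\le\vartheta\le1, \tag{14}
$$

among real symmetric kernels in the domain of $\mathsf A_0\otimes1+1\otimes\mathsf A_0$. At $\vartheta=0$ it is solved by $Z=0$.

Testing (14) on an eigenvector of $Z$ with eigenvalue $\zeta$ gives $2|\zeta|\le\theta(1+\zeta^2)$. Hence $\|Z\|_{op}\le\theta$. The equation then bounds $Z$ in the domain above, which embeds compactly in $L^2(\mathbb R^4)$. So the set of $\vartheta$ for which (14) is solvable is closed.

Put $\mathsf M=\mathsf A_0+\vartheta Z\mathsf C_0$. By (14),

$$
\mathsf M(1-Z^2)=\mathsf A_0+Z\mathsf A_0Z+\vartheta(Z\mathsf C_0+\mathsf C_0Z)\ge(1-\theta)\mathsf A_0 .
$$

Thus $\mathsf M$ is self-adjoint and positive definite for the equivalent scalar product defined by $(1-Z^2)^{-1}$, and $e^{-s\mathsf M}$ decays exponentially. The linearization of (14) is $Y\mapsto\mathsf MY+Y\mathsf M^T$, and it has the inverse

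$$
F\longmapsto\int_0^\infty e^{-s\mathsf M}Fe^{-s\mathsf M^T}ds. \tag{15}
$$

The set of solvable $\vartheta$ is therefore also open. We take for $Z_0$ a solution at $\vartheta=1$.

Next we check the decay. The operator $\mathsf A_0$ differs from $-\frac12\nabla^2+\max(W,1)$ by an operator that maps $L^2$ into every polynomially weighted $L^2$ space. The semigroup of this Schrödinger operator is dominated pointwise by $e^{-s}e^{s\nabla^2/2}$. By Duhamel's formula, $e^{-s\mathsf A_0}$ decays exponentially in every weighted space. Hence

$$
Z_0=-\int_0^\infty e^{-s\mathsf A_0}\mathsf C_0e^{-s\mathsf M^T}ds
$$

decays rapidly in $y$, and by symmetry in $y'$. Now $Z_0\mathsf C_0\in\mathcal K$, so the same Duhamel argument applies to $\mathsf M$. Thus (15) preserves $\mathcal K$.

At order $k\ge1$, (13) reads $\mathsf MZ_k+Z_k\mathsf M^T=F_k$, where $F_k\in\mathcal K$ is symmetric and known from lower orders. We solve it by (15). The equations also place the first and second derivatives of each $Z_k$ in $\mathcal K$.

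Truncate $Z$ after order $n$ and set $\mathcal Z=(\chi\mathcal T_\sigma\otimes\chi\mathcal T_\sigma)Z$. For small $\varepsilon$ we have $\|\mathcal Z\|_{op}\le(1+\theta)/2$, and the $e_j\mathcal Z$ are bounded in Hilbert–Schmidt norm. Along the true path $\sigma(t)$, in that norm,

$$
i\varepsilon\dot{\mathcal Z}=\mathsf A\mathcal Z+\mathcal Z\bar{\mathsf A}+\mathsf C+\mathcal Z\bar{\mathsf C}\mathcal Z+O(C_K\ell\eta^2). \tag{16}
$$

The error has three sources. Truncation and cutoff contribute $O(\varepsilon^n)$, as in Step 1. The use of $m=1$ contributes $O(\ell|m-1|)$. The difference between $\dot\sigma$ and $X$ contributes $O(|s|)$.

**Step 5: an adiabatic invariant.** Define

$$
\xi=w-\mathcal Z\bar w,\qquad\Sigma=1-\mathcal Z\bar{\mathcal Z},\qquad\mathsf D=\mathsf A+\mathcal Z\bar{\mathsf C},\qquad\mathcal N=\langle\xi,\Sigma^{-1}\xi\rangle .
$$

Since $\mathcal Z^*=\bar{\mathcal Z}$, the quantity $\mathcal N$ is comparable to $\|w\|^2$, with constants independent of $K$ and $\varepsilon$. Substituting (12) and (16) gives

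$$
i\varepsilon\dot\xi=\mathsf D\xi+O(C_K\ell\eta^2),\qquad i\varepsilon\dot\Sigma=\mathsf D\Sigma-\Sigma\mathsf D^*+O(C_K\ell\eta^2).
$$

Put $v=\Sigma^{-1}\xi$. It lies in $H^2\cap H^1_0$, because $\mathcal Z$ maps $L^2$ into that space. In $\dot{\mathcal N}=2\langle v,\dot\xi\rangle-\langle v,\dot\Sigma v\rangle$, the terms containing $\mathsf D$ cancel exactly. Hence

$$
|\dot{\mathcal N}|\le C_K\ell\eta^3/\varepsilon .
$$

For $t\le c\varepsilon/(\ell\eta)$ this gives $\|w\|^2\le(C+cC_K)\eta^2$. Choosing first $K$ large and then $c$ small improves the assumed bound on $w$.

To keep the beam away from the wall, let $\mathcal H(q,p)=E(U(q,p,1,0))$. It equals a constant plus $\frac12|p|^2+V_0(q)+O(\varepsilon)$ in $C^1$. Moreover,

$$
D\mathcal H=2\langle\mathcal F(U),XU\rangle=-2\langle\mathcal R,XU\rangle=O(\ell\varepsilon^{n-1}).
$$

By (11), $\mathcal H$ changes by $O(\eta)$ over the whole interval. This improves the second assumption, so both hold throughout.

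Finally, $\mathbf r_c-q=2\varepsilon\langle yU,w\rangle+O(\eta^2)$. Since $\phi_0,\phi_1,\phi_2$ do not depend on $p$, we have $i\nabla_pU=-yU+O(\varepsilon^2)$. Orthogonality gives the centroid bound. ∎

The theorem determines how accurate the point-source law is. Let $q_V(t)$ solve $\ddot q=-\nabla V(q)$ with data $(q_0,p_0)$.

**Corollary 1.** *On bounded intervals of $t$, the normalized dressed launch with $n\ge12$ gives $\mathbf r_c=q_V+O(P^{-3}\log^2P)$. The normalized bare launch $\chi\mathcal T_{\sigma_0}Q$ gives $\mathbf r_c=q_V+O(P^{-3/2}\log^3P)$.*

*Proof.* Apply Theorem 1, (8) and Gronwall's inequality, with $\eta=\varepsilon^{n/2}$ and $\eta=C\varepsilon^2\ell$ respectively. For the bare launch, the initial shift in Step 2 is $O(\varepsilon^3\ell^2)$, because $\phi_2$ is real and orthogonal to $Q$ and $yQ$. ∎

For $\rho>0$ we have $V-V_0=\frac{\rho^2\nu}{4P}(R-h)+O(P^{-2}\log P)$. The trajectory error of the point-source law is thus exactly of order $P^{-1}$, unless $\nabla(R-h)$ vanishes along the path.

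In a cylinder, the trajectory itself can be followed for much longer.

**Corollary 2.** *Let $\Omega$ be the unit disk and $b$ a constant. Suppose that the orbit of $(q_0,p_0)$ in $V_0$ oscillates between two distinct positive radii, with $\ddot r\ne0$ at both. Given $k\ge1$, take $n\ge8k+8$ and the normalized dressed launch. Then $\mathbf r_c$ stays within $CP^{-k}$ of the solution of $\ddot q=a(q,\dot q,1)$ for $0\le z\le P^k$.*

*Proof.* By Lemma 1, $a$ is even in $p$ and, by uniqueness, equivariant under rotations and reflections. The reduced system for the radius, the radial velocity and the angular momentum is therefore reversible under $(t,\dot r)\to(-t,-\dot r)$. An orbit that meets $\dot r=0$ twice is periodic, and by transversality this applies to all orbits near the given one.

Label these orbits by their inner radius and their angular momentum there, collectively $I$. The flow provides two angles $\varphi$ with $\dot I=0$ and $\dot\varphi=\varpi(I)$, and these coordinates have $C^2$ bounds uniform in $\varepsilon$. Theorem 1 perturbs both equations by $O(\ell\eta^2/\varepsilon)$. The position error is thus at most

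$$
C\eta(1+t)+C\ell\eta^2\varepsilon^{-1}(1+t)^2 .
$$

Take $\eta=\varepsilon^{n/2}$ and $t\le\varepsilon^{-2k-1}$. ∎

### 3.3 Bifurcation in the circular cylinder

Let $\Omega$ be the unit disk, with $\rho>0$ and constant $b$. Separation of variables gives

$$
R=\frac1{2\pi}\sum_{k\in\mathbb Z}c_kI_k(\rho r)^2,\qquad c_k=\frac{K_k(\rho)}{I_k(\rho)},\qquad h=b\,\frac{I_0(\rho r)}{I_0(\rho)} .
$$

Then $-P\nabla V_0$ is the force of [1], whose auxiliary function $F_n$ reduces to $2/(\rho r)$ by the Wronskian identity. We factor it as

$$
V_0'(r)=\frac{\rho I_1(\rho r)}{I_0(\rho)}\big[B(r)-b\big], \tag{17}
$$

$$
B(r)=\frac{I_0(\rho)}{2\pi}\Big[c_0I_0(\rho r)+2\sum_{k\ge1}c_k\frac{I_k(\rho r)}{I_1(\rho r)}I_k'(\rho r)\Big].
$$

Each $I_k'$ is increasing. Each ratio $I_k/I_1$ is nondecreasing, because

$$
\big(s(I_k'I_1-I_kI_1')\big)'=(k^2-1)I_kI_1/s\ge0 .
$$

The first term of $B$ has a positive derivative with respect to $r^2$, so $dB/d(r^2)>0$ on $[0,1)$. Also $B\to\infty$ as $r\to1$, because $R$ does. At the axis, the identity $I_0K_1+I_1K_0=1/\rho$ gives

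$$
B(0)=\frac{I_0(\rho)}{2\pi}(c_0+c_1)=\frac1{2\pi\rho I_1(\rho)} .
$$

The particle model therefore has no off-axis equilibrium for $b\le B(0)$, and exactly one ring of them for every $b>B(0)$. We now prove the corresponding statement for (1). Distances are measured in the norm $\|f\|+\varepsilon\|\nabla f\|$.

**Theorem 2.** *Fix $r_*<1$ and $b_*>B(r_*)$. For large $P$ there is a function $B_P=\mu B+O(P^{-2})$ on $[0,r_*]$, with $dB_P/d(r^2)>0$, that has the following properties for $|b|\le b_*$.*

*(i) Consider real stationary solitons of power $P$, with centroid $|q|\le r_*$, that lie within $\varepsilon^{3/2}$ of $\chi\mathcal T_{(q,0,1,0)}Q$. There is exactly one on the axis, exactly one at each point of the ring $B_P(|q|)=b$, and no other. The ring branches off at*

$$
N_b^{crit}=PB_P(0)=\frac{P+\rho^2\nu/4}{2\pi\rho I_1(\rho)}+O\Big(\frac{\log P}P\Big). \tag{18}
$$

*(ii) For $N_b<N_b^{crit}$, the axial soliton is orbitally stable in $H_0^1$ for all $z$. For $N_b>N_b^{crit}$ it is linearly unstable, and the ring is orbitally stable modulo phase and rotation.*

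*Proof.* We fix the centroid with a Lagrange multiplier $\alpha$ and solve

$$
\mathcal F(u)+\omega u+\alpha\cdot(x-q)u=0,\qquad\|u\|=1,\qquad\int(x-q)u^2=0. \tag{19}
$$

Repeat Lemma 1 with the term $i\varepsilon D\phi$ omitted. This gives a real approximate solution $U$ of (19), with residual $O(\varepsilon^n)$. Its multiplier satisfies (8), by the same calculation.

In the variable $y$, the linearization at $U$ has real and imaginary blocks

$$
\mathsf L_+=\mathsf L_--2U\widetilde GU,\qquad\mathsf L_-=-\tfrac12\nabla^2+W_\varepsilon,
$$

on the rescaled disk. The constant removed from $G$ only shifts $\omega$.

The potential $W_\varepsilon$ converges to $W$ locally uniformly, and the upper bound on $G$ gives $W_\varepsilon\ge W-C$ everywhere. Since $W\to\infty$, it follows that $W_\varepsilon\ge W-o(1)(1+|W|)$. The integral term converges in Hilbert–Schmidt norm. By (4), $\mathsf L_+$ is uniformly coercive on $\{U,yU\}^\perp$. Likewise $\mathsf L_-$ is uniformly coercive on $U^\perp$.

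The linearization of (19) in $(u,\omega,\varepsilon\alpha)$ therefore has an inverse bounded by a power of $\ell$. The nonlinear terms have coefficients $O(\varepsilon^{-1})$, by (3) and $|y|\le C/\varepsilon$. The contraction principle gives an exact solution $u_q$ within $O(\varepsilon^{n-1})$ of $U$.

The difference between $u_q$ and another solution in the $\varepsilon^{3/2}$ ball satisfies the homogeneous linear system, with coefficients perturbed by $O(\varepsilon^{1/2})$. Hence $u_q$ is unique in that ball and independent of $n$.

Put $\mathcal W(q)=E(u_q)$. This function is radial by uniqueness, and differentiating the constraints gives $\nabla\mathcal W=-\alpha$. So the stationary solitons in (i) correspond exactly to the critical points of $\mathcal W$.

By implicit differentiation, every derivative of $\alpha$ in $(q,b)$ is bounded by a power of $1/\varepsilon$. Since $n$ is arbitrary, interpolation shows that $\nabla\mathcal W=\nabla V+O(\varepsilon^6\ell^2)$ in every $C^k$ norm. By (8) and (17),

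$$
\frac{\mathcal W'(r)}r=\mu\,\frac{\rho I_1(\rho r)}{rI_0(\rho)}\big[\mu B(r)-b\big]+O(\varepsilon^4)
$$

in $C^1$ as a function of $(r^2,b)$. Its zero set is thus a graph $b=B_P(r)$ with the stated properties. This proves (i).

At a critical point, the real perturbations orthogonal to $u_q$ split into those that fix the centroid and the span of $\nabla_qu_q$. The two subspaces are orthogonal for the second variation, because differentiating (19) puts $\mathsf L_+\nabla_qu_q$ in the span of $u_q$ and $yu_q$. The second variation is coercive on the first subspace and equals the Hessian of $\mathcal W$ on the second. It is also coercive on imaginary perturbations orthogonal to the phase direction.

Below threshold the Hessian of $\mathcal W$ at the axis is positive. On the ring, $\mathcal W''>0$ and the only null direction is rotation. In both cases the soliton is a nondegenerate local minimum of the energy at fixed power, modulo the symmetries. Conservation of energy and power then gives orbital stability [18].

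Above threshold, $\mathsf L_+$ at the axis has a negative direction in the first angular harmonic, where $\mathsf L_->0$. Hence $\mathsf L_-^{1/2}\mathsf L_+\mathsf L_-^{1/2}$ has a negative eigenvalue, which gives an exponentially growing mode. ∎

For $P=3000$ and $\rho=1$, the leading term of (18) is about 845. This is consistent with the off-axis equilibrium reported in [1] at $N_b=900$. The leading term is also a lower bound for symmetry breaking with no assumption on the power.

**Proposition 1.** *Let $e^{i\lambda z}\psi(r)$ be a soliton of any power $P$, with $\psi$ positive and nonincreasing. Suppose that*

$$
2\pi\rho I_1(\rho)N_b\le\int\psi^2I_0(\rho r)\,dx,
$$

*as is the case whenever $N_b\le P/[2\pi\rho I_1(\rho)]$. Then both linearized operators are positive definite on all nonradial harmonics. In particular, there is no symmetry-breaking zero mode or growing mode.*

*Proof.* Green's identity gives

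$$
\int\psi^2I_0(\rho r)\,dx=2\pi\big[\rho I_1(\rho)N_b-I_0(\rho)N'(1)\big],
$$

so the hypothesis says that $N'(1)\le0$. The imaginary block is positive on nonradial harmonics, because $\psi>0$ is its ground state. On the $k$th harmonic, the real block is

$$
\mathsf L_k=-\tfrac12\nabla_k^2+\lambda-N-2\psi G_k\psi ,
$$

where the radial Green's kernels satisfy $0\le G_k\le G_1$ for $k\ge1$. Thus $\langle f,\mathsf L_kf\rangle\ge\langle|f|,\mathsf L_1|f|\rangle$, and it suffices to treat $k=1$.

Let $v=-\psi'\ge0$. Differentiating (1) gives

$$
\mathsf L_1v=-N'(1)\,\psi\,\frac{I_1(\rho r)}{I_1(\rho)}\ge0 .
$$

Let $f\ge0$ be the lowest Dirichlet eigenfunction of $\mathsf L_1$, with eigenvalue $e$. Hopf's lemma gives $v(1)>0$ and $f'(1)<0$. Hence

$$
e\int_0^1fv\,r\,dr=\int_0^1f\,\mathsf L_1v\,r\,dr-\tfrac12v(1)f'(1)>0 .\qquad∎
$$

We close with the highly nonlocal case. As $\rho\to0$, the leading term of (18) diverges like $P/(\pi\rho^2)$. At $\rho=0$ we have $\mu=1$ and, in complex notation, $H(x,q)=-\frac1{2\pi}\log|1-x\bar q|$. For constant $b$, (8) becomes, up to a constant,

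$$
V=-\frac1{4\pi}\log(1-r^2)-\frac{\kappa_2}{2\pi^2P^2}\frac{r^4}{(1-r^2)^4}.
$$

The first term gives the image force of [5]. By Corollary 1, its trajectory error for a dressed beam is exactly of order $P^{-2}$, unless the beam rests on the axis. The tidal term weakens the repulsion from the wall.

## 4. Conclusions

We have obtained the boundary force on a nonlocal soliton to all orders in its width, in any smooth cross section, and proved that solutions of the full equations follow it. The explicit formula (8) reduces the trajectory error for a dressed beam from order $P^{-1}$ to $O(P^{-3}\log^2P)$. Radiation caused by the acceleration is absent at every algebraic order. In a cylinder, the pitchfork reported in [1] is a bifurcation of the wave equation itself. It is supercritical for every $\rho>0$ and occurs at the threshold (18).

Apart from Proposition 1, the results are asymptotic in $P$ at fixed $\rho$ and concern beams near the fundamental soliton. The constants in the error bounds have not been evaluated.

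## References

1. E. Garza, S. Lopez-Aguayo, J. C. Gutiérrez-Vega, *Soliton dynamics in finite nonlocal media with cylindrical symmetry*, arXiv:1808.08889.
2. B. Alfassi, C. Rotschild, O. Manela, M. Segev, D. N. Christodoulides, Opt. Lett. **32**, 154 (2007).
3. A. Alberucci, G. Assanto, J. Opt. Soc. Am. B **24**, 2314 (2007).
4. A. Alberucci, G. Assanto, D. Buccoliero, A. S. Desyatnikov, T. R. Marchant, N. F. Smyth, Phys. Rev. A **79**, 043816 (2009).
5. Q. Shou et al., *The boundary force exerted on spatial solitons in cylindrical strongly nonlocal media*, arXiv:0904.0710.
6. D. Xiong, J. Wang, Proc. SPIE **12328**, 1232813 (2022).
7. J. Fröhlich, S. Gustafson, B. L. G. Jonsson, I. M. Sigal, *Solitary wave dynamics in an external potential*, arXiv:math-ph/0309053.
8. J. Holmer, M. Zworski, *Soliton interaction with slowly varying potentials*, arXiv:0709.0478.
9. K. Datchev, I. Ventura, *Solitary waves for the Hartree equation with a slowly varying potential*, arXiv:0904.0834.
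10. D. Bambusi, A. Maspero, *Freezing of energy of a soliton in an external potential*, arXiv:1503.08608.
11. J. Krieger, Y. Martel, P. Raphaël, Comm. Pure Appl. Math. **62**, 1501 (2009).
12. G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
13. M. Grillakis, M. Machedon, *Beyond mean field: on the role of pair excitations in the evolution of condensates*, arXiv:1509.07371.
14. M. Grillakis, D. Margetis, S. Sorokanich, *Many-body excitations in trapped Bose gas: a non-Hermitian view*, arXiv:2106.02152.
15. K. Maeda, *Self-gravitating Schrödinger–Poisson solitons in curved spacetime*, arXiv:2610.36923.
16. J. Stubbe, *Bound states of two-dimensional Schrödinger–Newton equations*, arXiv:0807.4059.
17. D. Bonheure, S. Cingolani, J. Van Schaftingen, J. Funct. Anal. **272**, 5255 (2017).
18. M. Grillakis, J. Shatah, W. Strauss, J. Funct. Anal. **74**, 160 (1987); **94**, 308 (1990).
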